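\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\up}{\upsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\title{An elementary determination of the automorphisms of the tetrablock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of Young's description of the automorphism group of the tetrablock. It rests on the classical Schwarz lemma and H.~Cartan's uniqueness theorem. The inhomogeneity of the tetrablock is obtained along the way.
\end{abstract}
\maketitle
\footnotetext{\textit{Math. Subject Classifications}: 32M05 (primary), 32H02, 30C80 (secondary)}

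\section{Introduction} \label{intro}
A point $x=(x_1,x_2,x_3)$ of $\C^3$ belongs to the {\em tetrablock} $\E$ if
\[
1-x_1z-x_2w+x_3zw\neq 0 \quad\mbox{whenever } |z|\leq 1 \mbox{ and } |w|\leq 1.
\]
Abouhajar, White and Young \cite{awy} introduced this domain in connection with $\mu$-synthesis. They found a group $G$ of analytic automorphisms of $\E$, generated by two commuting actions of the M\"obius group of the disc and the interchange of $x_1$ and $x_2$. Young \cite[Theorem 4.1]{young} proved that $\E$ has no other automorphisms. The purpose of this paper is to prove that theorem from the definition of $\E$ by elementary means.

The proof in \cite{young} adapts a method used by Jarnicki and Pflug \cite{JP} for the symmetrised bidisc. Its main difficulty is to identify the orbit of the origin. This is done by means of a Schwarz lemma for $\E$, the theory of $J^*$-algebras, \'E.~Cartan's classification of the bounded homogeneous domains in $\C^3$ and a theorem of W.~Kaup on orbits. Kosi\'nski \cite[Lemma 16]{kos} gave a second approach, in which a proper self-map of $\E$ is lifted to an automorphism of the ball of symmetric $2\times2$ matrices. It uses the Bergman kernel to continue maps across the boundary, the invariance of the Shilov boundary and an extension theorem of Tumanov--Henkin type. Ghosh and Zwonek \cite{GZ} have since extended the description to a family of quotients of Lie balls.

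None of this machinery is needed if the isotropy group of the origin is found before its orbit. In Section \ref{isotropy} we show that the isotropy group consists of the obvious linear maps. In Section \ref{axis} we deduce from a commutator identity that an automorphism taking the origin to $(0,0,r)$ may be assumed to preserve the slice $x_2=0$. On that slice the non-differentiability of $|\la|$ at $0$ forces $r=0$. This reduction to a slice is the new step. In Section \ref{aut} we construct $G$, check that it moves any point to some $(0,0,r)$, and so obtain Young's theorem (Theorem \ref{main}).

The open unit disc, the closed unit disc and the unit circle are written $\D$, $\Delta$ and $\T$, the origin of $\C^3$ is $O$, and $\Aut\Omega$ is the group of biholomorphic self-maps of a domain $\Omega$. Composition is often denoted by juxtaposition.

We record some immediate consequences of the definition. The {\em flip} and the {\em rotations},
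\[
F(x)=(x_2,x_1,x_3),\qquad \rho_{\omega,\eta}(x)=(\omega x_1,\eta x_2,\omega\eta x_3)\quad(\omega,\eta\in\T),
\]
are automorphisms of $\E$. They generate the group
\[
K=\{\rho_{\omega,\eta}F^\nu:\ \omega,\eta\in\T,\ \nu\in\{0,1\}\}.
\]
With $z$ and $w$ interchanged, the defining polynomial is $(1-x_2z)-w(x_1-x_3z)$. Hence
\begin{equation}\label{crit}
x\in\E\quad\Longleftrightarrow\quad |x_1-x_3z|<|1-x_2z|\ \mbox{ for all } z\in\Delta .
\end{equation}
In particular the function
\[
\Psi(z,x)=\frac{x_1-x_3z}{1-x_2z}
\]
of \cite{awy} maps $\Delta\times\E$ into $\D$. The set $\E$ is open because $\Delta$ is compact. It is connected because the path $(sx_1,sx_2,s^2x_3)$, $0\leq s\leq1$, joins $O$ to $x$ in $\E$. It is bounded because (\ref{crit}) and the flip give $|x_1|,|x_2|<1$ and $|x_3|<3$. Thus the following form of H.~Cartan's uniqueness theorem applies to $\E$.

\begin{theorem}\label{cartan}
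Two automorphisms of a bounded domain in $\C^n$ that have the same value and the same derivative at one point are equal.
\end{theorem}

See, for example, \cite[Theorem 2.1.1]{rudin}. All other references below are given for attribution only.

\section{The isotropy group of the origin} \label{isotropy}
\begin{theorem}\label{iso}
If $f\in\Aut\E$ and $f(O)=O$ then $f\in K$.
\end{theorem}

Two ingredients of the proof come from \cite{young}. The convex body $B$ below is shown in \cite[Theorem 2.1]{young} to be the indicatrix of $\E$ at $O$. We can do without that theorem, since we need analytic discs only for the extreme points of $B$. The reduction to a quadratic map by Cartan's rotation argument, followed by a test at boundary points, is modelled on \cite[Lemma 4.2]{young}.

\begin{lemma}\label{deriv}
If $f\in\Aut\E$ and $f(O)=O$ then there exist $k\in K$ and $c\in\T$ such that $(kf)'(O)=\diag(1,1,c)$.
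\end{lemma}
\begin{proof}
Let
\[
B=\{y\in\C^3:\max\{|y_1|,|y_2|\}+|y_3|\leq1\}.
\]
The set of extreme points of $B$ is $X_1\cup X_2$, where
\[
X_1=\T\times\T\times\{0\},\qquad X_2=\{0\}\times\{0\}\times\T,
\]
and $B$ is the convex hull of this set.

Suppose that $\ph:\D\to\E$ is analytic, $\ph(0)=O$ and $\ph'(0)=y$. The Schwarz lemma, applied to $\la\mapsto\Psi(z,\ph(\la))$, gives $|y_1-y_3z|\leq1$ for all $z\in\Delta$. Thus $|y_1|+|y_3|\leq1$. The same reasoning applies to $F\ph$, and so $y\in B$. On the other hand, every point of $X_1\cup X_2$ is the derivative at $0$ of such a map, namely
\[
\ph(\la)=(\omega\la,\eta\la,\omega\eta\la^2)\quad\mbox{or}\quad \ph(\la)=(0,0,\omega\la)\qquad(\omega,\eta\in\T).
\]
These points lie in $\E$, their defining polynomials being $(1-\omega\la z)(1-\eta\la w)$ and $1+\omega\la zw$.

Let $A=f'(O)$. On composing these discs with $f$ we see that $A$ maps $X_1\cup X_2$ into $B$, whence $AB\subset B$. The same holds for $A^{-1}$, so $AB=B$. Therefore $A$ maps $X_1\cup X_2$ onto itself and permutes its two connected components. Their linear spans have different dimensions, so $AX_1=X_1$ and $AX_2=X_2$. It follows that $A$ is block diagonal, with an invertible $2\times2$ block $A_0$ that preserves $\T^2$ and a unimodular $1\times1$ block.

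Each row $(a,b)$ of $A_0$ satisfies $|a+b\eta|=1$ for all $\eta\in\T$, so one of $a,b$ is zero and the other is unimodular. Hence either $A$ or $FA$ is diagonal with unimodular diagonal entries. A rotation makes the first two of these entries equal to $1$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{iso}}]
By Lemma \ref{deriv} we may assume that $f'(O)=\diag(1,1,c)$ with $c\in\T$, and it suffices to show that $f$ is the identity. By Theorem \ref{cartan},
\[
f\rho_{\omega,\eta}=\rho_{\omega,\eta}f\quad\mbox{for all }\omega,\eta\in\T.
\]
Composition with $\rho_{\omega,\eta}$ multiplies the monomial $x_1^jx_2^kx_3^l$ by $\omega^{j+l}\eta^{k+l}$. Comparing Taylor series at $O$, we find that
\[
f(x)=(x_1,\ x_2,\ cx_3+\gamma x_1x_2)
\]
for some $\gamma\in\C$.

For $0\leq s<1$ and $0\leq t\leq1$ the point $(st,st,s^2)$ lies in $\E$, by (\ref{crit}) and the inequality $|t-sz|\leq|1-tsz|$ for $z\in\Delta$. Apply (\ref{crit}) with $z=1$ to the image of this point under $f$, and let $s\to1$. The result is
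\[
|t-c-\gamma t^2|\leq1-t\qquad(0\leq t\leq1).
\]
The choice $t=1$ gives $\gamma=1-c$, and then $t=\tfrac12$ gives $|1-3c|\leq2$. Since $|c|=1$, we have $c=1$ and $\gamma=0$.
\end{proof}

\section{The origin cannot be moved along the third axis} \label{axis}
By (\ref{crit}), the slice $x_2=0$ of $\E$ is given by $|x_1|+|x_3|<1$. It is therefore the disjoint union of the discs
\[
D_\la=\{(z,0,\la):|z|<1-|\la|\},\qquad\la\in\D.
\]
Edigarian and Zwonek \cite[Section 4]{EZ} studied these discs as extremals for the Lempert function of $\E$. It is classical that the automorphisms of the domain $|z|+|\la|<1$ in $\C^2$ fix the origin (Kritikos \cite{krit}; see also Thullen \cite{thullen}). The last paragraph of the next proof verifies the easy case of this fact that we require.

\begin{theorem}\label{rigid}
If $f\in\Aut\E$ and $f(O)=(0,0,r)$ then $r=0$.
\end{theorem}
\begin{proof}
For $\omega\in\T$ write $\sigma_\omega=\rho_{\omega,\bar\omega}=\diag(\omega,\bar\omega,1)$. The map
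\[
\rho_{\omega,\eta}F^\nu\mapsto(\omega\eta,(-1)^\nu)
\]
is a homomorphism from $K$ to an abelian group, and its kernel is $\{\sigma_\omega:\omega\in\T\}$. Hence every commutator in $K$ has the form $\sigma_\eta$.

Fix $\zeta\in\T$ that is not a root of unity, and let $\omega=\zeta^2$. Then
\[
\sigma_\omega=\sigma_\zeta F\sigma_\zeta^{-1}F^{-1}.
\]
Both $\sigma_\zeta$ and $F$ fix $(0,0,r)$, so $f^{-1}\sigma_\zeta f$ and $f^{-1}Ff$ belong to $K$ by Theorem \ref{iso}. Their commutator is $f^{-1}\sigma_\omega f$, which is therefore $\sigma_\eta$ for some $\eta\in\T$. Differentiation at $O$ shows that the matrices $\sigma_\omega$ and $\sigma_\eta$ are similar, so $\eta=\omega$ or $\eta=\bar\omega$. In the second case replace $f$ by $fF$, which does not alter $f(O)$. We may thus assume that
\begin{equation}\label{commute}
f\sigma_\omega=\sigma_\omega f.
\end{equation}

Fix $\la\in\D$ and expand $f(z,0,\la)$ in powers of $z$ for $|z|<1-|\la|$. By (\ref{commute}), $z^n$ can occur in the first, second or third component only if $\omega^n$ equals $\omega$, $\omega^{-1}$ or $1$ respectively. As $n\geq0$ and $\omega$ is not a root of unity,
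\[
f(z,0,\la)=(a(\la)z,\ 0,\ m(\la)),
\]
where $a(\la)=\frac{\partial f_1}{\partial x_1}(0,0,\la)$ and $m(\la)=f_3(0,0,\la)$ are analytic on $\D$. Thus $f$ maps $D_\la$ into $D_{m(\la)}$. Since $f^{-1}$ also commutes with $\sigma_\omega$, it maps $D_{m(\la)}$ into a single disc of the family, necessarily $D_\la$. Hence $f(D_\la)=D_{m(\la)}$. Comparing radii, we find that $a(\la)\neq0$ and
\begin{equation}\label{radii}
1-|\la|=\frac{1-|m(\la)|}{|a(\la)|}\qquad(\la\in\D).
\end{equation}

Now $m(0)=r$. If $r\neq0$ then the right hand side of (\ref{radii}) is a smooth function of the real and imaginary parts of $\la$ near $0$, whereas the left hand side is not differentiable at $0$. Therefore $r=0$.
\end{proof}

Since $(0,0,\tfrac12)\in\E$, we recover \cite[Corollary 3.2]{young}.
\begin{corollary}
$\Aut\E$ does not act transitively on $\E$.
\end{corollary}

\section{The full group of automorphisms} \label{aut}
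We begin by describing, in matrix form, the two actions of $\Aut\D$ on $\E$ from \cite[Section 6]{awy}. The linear fractional map $\Psi(\cdot,x)$ has the matrix
\[
M_x=\begin{bmatrix}-x_3&x_1\\-x_2&1\end{bmatrix}.
\]
By (\ref{crit}), $x\in\E$ if and only if $M_x$ maps the cone $\{u\in\C^2\setminus\{0\}:|u_1|\leq|u_2|\}$ into the cone $\{u:|u_1|<|u_2|\}$. Any matrix with this mapping property has a non-zero $(2,2)$ entry, and so is a scalar multiple of $M_y$ for a unique $y\in\E$.

Each $\up\in\Aut\D$ is the linear fractional map of a matrix
\[
U_\up=\begin{bmatrix}a&b\\ \bar b&\bar a\end{bmatrix},\qquad|a|^2-|b|^2=1,
\]
which is unique up to sign and preserves the form $|u_1|^2-|u_2|^2$. For $x\in\E$ and $\up,\chi\in\Aut\D$ we may therefore define points $L_\up(x)$ and $R_\chi(x)$ of $\E$ by
\[
M_{L_\up(x)}\in\C\,U_\up M_x,\qquad M_{R_\chi(x)}\in\C\,M_xU_\chi .
\]
These points depend analytically on $x$. By the associativity of matrix multiplication, $L$ and $R$ are commuting left and right actions of $\Aut\D$ by automorphisms of $\E$, and
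\begin{equation}\label{compose}
\Psi(\cdot,L_\up R_\chi(x))=\up\circ\Psi(\cdot,x)\circ\chi .
\end{equation}
They are the actions written $\up\cdot x$ and $x\cdot\chi$ in \cite{awy,young}, since the product $\diamond$ used there satisfies $M_xM_y=(1-x_2y_1)M_{x\diamond y}$.

Let $J=\diag(1,-1)$. The involution $M\mapsto JM^TJ$ reverses products, takes $M_x$ to $M_{F(x)}$ and preserves the set of matrices $\pm U_\up$. Hence conjugation by $F$ interchanges the groups $\{L_\up\}$ and $\{R_\chi\}$, and so
\[
G=\{L_\up R_\chi F^\nu:\ \up,\chi\in\Aut\D,\ \nu\in\{0,1\}\}
\]
is a subgroup of $\Aut\E$. It contains $K$, because $L_\up R_\chi=\rho_{\omega,\eta}$ when $\up(z)=\omega z$ and $\chi(z)=\eta z$.

\begin{theorem}[Young]\label{main}
$\Aut\E=G$.
\end{theorem}

The remaining ingredient is a normal form due to Abouhajar \cite[Theorem 3.4.4]{alaa} and Young \cite[Theorem 5.2]{young}. Their explicit formulae are not needed here, and existence has a short geometric proof.

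\begin{lemma}\label{normal}
For every $x\in\E$ there exist $g\in G$ and $r\in[0,1)$ such that $g(x)=(0,0,r)$.
\end{lemma}
\begin{proof}
Suppose first that $\det M_x=x_1x_2-x_3\neq0$. Then $\Psi(\cdot,x)$ is a M\"obius transformation that maps $\Delta$ onto a closed disc in $\D$. Let $\up\in\Aut\D$ send the hyperbolic centre of this disc to $0$. Then $\up\circ\Psi(\cdot,x)$ maps $\Delta$ onto $r\Delta$ for some $r\in(0,1)$, and so $-r^{-1}\,\up\circ\Psi(\cdot,x)\in\Aut\D$. Let $\chi$ be the inverse of this automorphism. By (\ref{compose}),
\[
\Psi(z,L_\up R_\chi(x))=-rz .
\]
A M\"obius transformation determines its matrix up to a scalar, so $L_\up R_\chi(x)=(0,0,r)$.

If $x_3=x_1x_2$ then
\[
M_x=\begin{bmatrix}x_1\\1\end{bmatrix}\begin{bmatrix}-x_2&1\end{bmatrix},
\]
and any $\up\in\Aut\D$ with $\up(x_1)=0$ gives $L_\up(x)=(0,x_2,0)$. The same step takes $FL_\up(x)=(x_2,0,0)$ to $O$.
\end{proof}

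\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Let $f\in\Aut\E$. By Lemma \ref{normal} there exists $g\in G$ such that $gf(O)=(0,0,r)$ for some $r$. By Theorem \ref{rigid}, $r=0$. By Theorem \ref{iso}, $gf\in K\subset G$. Hence $f\in G$.
\end{proof}

\section{Concluding remarks} \label{conclud}
The parametrisation of the orbits by $[0,1)$ in \cite[Theorem 5.2]{young} also follows without calculation. Every orbit contains a point $(0,0,r)$ with $0\leq r<1$, by Lemma \ref{normal}. If it also contains $(0,0,s)$ with $0\leq s<1$ then, since $F$ fixes these points, Theorem \ref{main} and equation (\ref{compose}) give $\up(r\Delta)=s\Delta$ for some $\up\in\Aut\D$. The two discs then have the same hyperbolic radius, so $r=s$.

The earlier methods yield further results that are not addressed here. Young \cite{young} proves that $\E$ is not an analytic retract of the unit ball of any $J^*$-algebra of finite rank, and Kosi\'nski \cite{kos} proves that every proper analytic self-map of $\E$ is an automorphism. Our argument conjugates by $f$, and so applies only to maps already known to be invertible.

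\end{document}
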